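# A short proof that every $F_\sigma$ set is a set where $\operatorname{lip} f$ is infinite, and the extension to $F_{\sigma\delta}$ sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buczolich, Hanson, Rmoutil and Zürcher proved that every $F_\sigma$ subset of $\mathbb R$ is the set where $\operatorname{lip} f=\infty$ for some continuous function $f$. We give a short, self-contained proof that uses one lemma and two explicit series. In a separate section we prove their conjecture that the sets of this form are exactly the $F_{\sigma\delta}$ sets.

## 1. Introduction

For a continuous function $f\colon\mathbb R\to\mathbb R$, put
$$
\operatorname{lip} f(x)=\liminf_{r\searrow0}\ \sup_{|y-x|\le r}\frac{|f(y)-f(x)|}{r},
\qquad
l_f^\infty=\{x:\operatorname{lip} f(x)=\infty\}.
$$
The following is the main theorem of Buczolich, Hanson, Rmoutil and Zürcher [1, Theorem 3.1].

**Theorem A.** *For every $F_\sigma$ set $F\subset\mathbb R$ there is a continuous $f\colon\mathbb R\to\mathbb R$ with $l_f^\infty=F$.*

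### Previous results

The proof in [1] is, to my knowledge, the only earlier proof of Theorem A in full. It uses three different constructions:

- nested envelopes of parallelograms, for countable sets;
- an induction over gaps and dyadic scales, for nowhere dense perfect sets;
- an iterated zigzag, for open sets.

These are combined through several gluing steps and a refinement of the Cantor–Bendixson decomposition.

The same paper shows that $l_f^\infty$ is always $F_{\sigma\delta}$ and that every $G_\delta$ set occurs. It conjectures that every $F_{\sigma\delta}$ set occurs. Rmoutil and Zürcher [6] restate the conjecture and prove it for sets of measure zero, for which they even obtain a nondecreasing absolutely continuous $f$. Maslyuchenko and Wójcicki treat open sets [4] and closed sets [5] in a class of metric spaces that includes normed spaces. None of these later results contains Theorem A.

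### What is new

Section 3 gives a much shorter proof of Theorem A. Isolated points, perfect parts and interior points are handled by the same formula, so no decomposition of $F$ by topological type is needed. The key observation is that every interval contains a compact set of positive measure lying *either inside $F$ or outside $F$*, and that it does not matter which.

The same observation settles the conjecture.

**Theorem B.** *A set $E\subset\mathbb R$ equals $l_f^\infty$ for some continuous $f\colon\mathbb R\to\mathbb R$ if and only if $E$ is an $F_{\sigma\delta}$ set.*

Theorem B is proved in Section 4, which is not needed for Theorem A. Neither proof uses any result from the cited papers.

### Ideas taken from earlier work

Bounding later corrections by the distance to an earlier closed set, and using that distance as a test radius, comes from [1]. Letting a function grow on auxiliary sets of positive measure outside the prescribed set appears in Hanson [2] and in [6]. Hanson also combines such staircases with zigzags. The series in Lemma 1 is of Weierstrass type, and series whose terms are localized to shrinking neighbourhoods of a closed set are used in [5].

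## 2. Notation

We write $|A|$ for Lebesgue measure and $I(x,r)=[x-r,x+r]$. For a compact interval $J$, put $\operatorname{osc}(f,J)=\max_J f-\min_J f$, and let $\omega_f(x,r)=\operatorname{osc}(f,I(x,r))$. The quantity $\sup_{|y-x|\le r}|f(y)-f(x)|$ lies between $\omega_f(x,r)/2$ and $\omega_f(x,r)$. Hence
$$
x\in l_f^\infty\iff \omega_f(x,r)/r\to\infty\quad\text{as } r\searrow 0 .
$$
This has two immediate consequences for continuous $f$ and $g$.

**(O1)** If $f(y)=a+c\,g(y)+O(|y-x|)$ as $y\to x$, where $a$ and $c\ne0$ are constants, then $x\in l_f^\infty\iff x\in l_g^\infty$. Indeed, $\omega_f(x,r)=|c|\,\omega_g(x,r)+O(r)$.

**(O2)** If $\omega_f(x,8^{-k})\ge4^{-k}$ for all $k\ge1$, then $x\in l_f^\infty$. Indeed, $\omega_f(x,r)/r\ge 2^k/8$ for $8^{-k}\le r\le 8^{1-k}$.

Given a measurable set $F$, call a set $C$ *pure for $F$* if $C$ is compact, $|C|>0$, and either $C\subset F$ or $C\cap F=\emptyset$. Every nonempty open interval $J$ contains a pure set, because one of $J\cap F$ and $J\setminus F$ has positive measure and Lebesgue measure is inner regular.

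## 3. Proof of Theorem A

**Lemma 1.** *Let $F\subset\mathbb R$ be measurable and let $A\subset F$ be nonempty and compact. There are a compact set $K\supset A$ and a continuous $g\colon\mathbb R\to[-1,1]$ such that $g$ is constant on every interval disjoint from $K$, and $l_g^\infty=K\cap F$.*

*Proof.* For each $i\ge1$, cover $A$ by finitely many open intervals of length $1/i$ centred in $A$, and choose in each of them a set that is pure for $F$. Let $S$ be the union of $A$ and all the chosen sets. Every neighbourhood of $A$ contains all but finitely many of the chosen sets, so the union of $A$ with any subfamily of them is compact. In particular, $S$ and $S\cap F$ are compact.

Let $\mu$ be Lebesgue measure restricted to $S$, and let $K$ be its support. Every neighbourhood of a point of $A$ contains a chosen set, so $A\subset K\subset S$. The set $B=K\cap F=K\cap(S\cap F)$ is compact. For $k\ge1$, put
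$$
B_k=\{y:\operatorname{dist}(y,B)\le8^{-k}\},\qquad u_k(y)=\mu\bigl(B_k\cap(-\infty,y]\bigr).
$$
Each $u_k$ is $1$-Lipschitz. The function $x\mapsto\mu(I(x,8^{-k}))$ is continuous and positive on $B$. We can therefore choose $\delta_1,\delta_2,\ldots>0$ successively so that
$$
2\delta_k\le\min_{x\in B}\mu\bigl(I(x,8^{-k})\bigr),
\qquad
\sum_{j<k}\frac{\pi\delta_k}{\delta_j}\le\frac{4^{-k}}3 .
$$
Define
$$
g=\sum_{k=1}^\infty4^{-k}\cos\frac{\pi u_k}{\delta_k}.
$$
Then $g$ is continuous, $|g|\le1$, and $g$ is constant on every interval disjoint from $K$.

If $x\notin B$, then some open interval around $x$ misses all but finitely many $B_k$. On this interval all but finitely many terms are constant, so $g$ is Lipschitz there. Thus $x\notin l_g^\infty$.

Now let $x\in B$ and $k\ge1$. The interval $I(x,8^{-k})$ lies in each of $B_1,\dots,B_k$, so $u_1,\dots,u_k$ differ on it only by constants. Since $u_k$ increases by at least $2\delta_k$ across this interval, there are $y,z\in I(x,8^{-k})$ such that $u_k(y)/\delta_k$ and $u_k(z)/\delta_k$ are consecutive integers. Then $|u_j(y)-u_j(z)|=\delta_k$ for all $j\le k$. Separating the $k$th term from the earlier and the later terms gives
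$$
|g(y)-g(z)|\ \ge\ 2\cdot4^{-k}-\sum_{j<k}\frac{\pi\delta_k}{\delta_j}-2\sum_{j>k}4^{-j}
\ \ge\ \Bigl(2-\frac13-\frac23\Bigr)4^{-k}=4^{-k}.
$$
By (O2), $x\in l_g^\infty$. ∎

*Proof of Theorem A.* If $F=\emptyset$, take $f=0$. Otherwise write $F=\bigcup_{n\ge1}A_n$ with each $A_n$ nonempty and compact. Apply Lemma 1 to $A_n\subset F$ to obtain $K_n$ and $g_n$. Put
$$
Z_n=K_1\cup\dots\cup K_n,\qquad d_n(y)=\min\{1,\operatorname{dist}(y,Z_n)\},
$$
with $Z_0=\emptyset$ and $d_0=1$. Define the continuous function
$$
f=\sum_{n=1}^\infty2^{-n}d_{n-1}\,g_n ,
$$
and let $f_n$ be the $n$th partial sum, with $f_0=0$. The functions $d_n$ are $1$-Lipschitz and decrease with $n$. Therefore:

**(a)** $f_n$ is $1$-Lipschitz on every interval disjoint from $Z_n$, since $g_1,\dots,g_n$ are constants in $[-1,1]$ there;

**(b)** $|f-f_n|\le d_n$ everywhere.

Fix $x\in\mathbb R$. We show that $x\in l_f^\infty$ if and only if $x\in F$.

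*Case 1: $x\in K_n$ for some $n$.* Take the least such $n$, so that $d_{n-1}(x)>0$. By (a), $f_{n-1}$ is Lipschitz near $x$. By (b), $|f(y)-f_n(y)|\le|y-x|$. Since also $|d_{n-1}(y)-d_{n-1}(x)|\le|y-x|$, we get
$$
f(y)=f_{n-1}(x)+2^{-n}d_{n-1}(x)\,g_n(y)+O(|y-x|).
$$
By (O1) and Lemma 1, $x\in l_f^\infty\iff x\in l_{g_n}^\infty\iff x\in F$.

*Case 2: $x$ lies in no $K_n$.* Then $x\notin F$, and the numbers $r_n=d_n(x)$ are positive and nonincreasing. If they do not tend to $0$, then some open interval around $x$ misses every $Z_n$, and $f$ is $1$-Lipschitz there by (a). Suppose that $r_n\to0$. On $I(x,r_n)$, the function $f_n$ is $1$-Lipschitz by (a), and $|f-f_n|\le2r_n$ by (b). Hence $\omega_f(x,r_n)\le6r_n$. Either way, $x\notin l_f^\infty$. ∎

## 4. Proof of Theorem B

Necessity was observed in [1]. The function $\omega_f(\cdot,r)$ is continuous, so
$$
l_f^\infty=\bigcap_{m\ge1}\ \bigcup_{j\ge1}\ \bigcap_{0<r<1/j}\{x:\omega_f(x,r)\ge mr\}
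$$
is an $F_{\sigma\delta}$ set.

For sufficiency, fix an $F_{\sigma\delta}$ set $E$, which we may assume is nonempty. We again build closed sets $Z_n$ and functions $f_n$ satisfying (b). This time the sets $Z_n$ need not cover $E$. Instead, off $Z_n$ we prescribe $|f_n'|=\varphi_n$, where $\varphi_n\to\infty$ exactly on $E$.

### 4.1. Two lemmas

The first lemma is a version of a classical fact, going back to Hahn and Sierpiński, about the sets where sequences of continuous functions tend to infinity; see also [3]. We include a proof.

**Lemma 2.** *There are Lipschitz functions $\varphi_n\colon\mathbb R\to[1,\infty)$ such that $\varphi_n(x)\to\infty$ if and only if $x\in E$.*

*Proof.* Write $E=\bigcap_m\bigcup_jA_{m,j}$, where the sets $A_{m,j}$ are nonempty, closed, and increasing in $j$. For integers $m,j,k\ge1$, put
$$
\rho_{m,j}(x)=\frac1{\operatorname{dist}(x,A_{m,j})}\in(0,\infty],
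\qquad
\varphi_{m,j,k}=m+\min\{j+k,\ |\rho_{m,j}-k|\}.
$$
The function $t\mapsto\min\{j+k,|1/t-k|\}$ is constant near $0$ and Lipschitz on $[0,\infty)$. So each $\varphi_{m,j,k}$ is Lipschitz. Enumerate the triples $(m,j,k)$ to obtain a sequence $(\varphi_n)$.

Suppose $x\notin E$. Then there is an $m$ such that $\rho_{m,j}(x)<\infty$ for every $j$. Taking $k=\lceil\rho_{m,j}(x)\rceil$ for each $j$ gives infinitely many triples with $\varphi_{m,j,k}(x)\le m+1$.

Suppose $x\in E$, and fix $M$. If $\varphi_{m,j,k}(x)\le M$, then $m\le M$, and either $j+k\le M$ or $|\rho_{m,j}(x)-k|\le M$. For each $m$, only finitely many $j$ have $\rho_{m,j}(x)<\infty$. So only finitely many triples satisfy these conditions. ∎

**Lemma 3.** *For every interval $H=[p,q]$ with $p<q$ there are a nonempty compact set $C_H\subset(p,q)$ and a continuous nondecreasing $\sigma_H\colon\mathbb R\to[0,1]$ such that $\sigma_H(p)=0$, $\sigma_H(q)=1$, $\sigma_H$ is constant on every interval disjoint from $C_H$, and $l_{\sigma_H}^\infty=C_H\cap E$.*

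*Proof.* Choose a set $C\subset(p,q)$ that is pure for $E$. If $C\cap E=\emptyset$, take $C_H=C$ and the Lipschitz function $\sigma_H(y)=|C\cap(-\infty,y]|/|C|$.

Suppose $C\subset E$. Every compact set of positive measure contains two disjoint compact sets of positive measure with arbitrarily small diameters. Iterating this gives a Cantor set $C_H\subset C$ whose $2^k$ pieces of generation $k$ have diameter at most $8^{-k}$, for each $k\ge1$. Let $\sigma_H$ be the distribution function of the probability measure on $C_H$ that gives mass $2^{-k}$ to each such piece. This measure has no atoms, so $\sigma_H$ is continuous. It is locally constant off $C_H$, and $\omega_{\sigma_H}(x,8^{-k})\ge2^{-k}$ for $x\in C_H$. By (O2), $l_{\sigma_H}^\infty=C_H$. ∎

### 4.2. The construction

Choose $\varepsilon_n\in(0,2^{-n}]$ so that both $\varphi_n$ and $\varphi_{n+1}$ have oscillation at most $1$ on every interval of length $2\varepsilon_n$.

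We define closed sets $Z_0\subset Z_1\subset\cdots$ and continuous functions $f_n$, starting from $Z_0=\emptyset$ and $f_0=0$. As before, $d_n=\min\{1,\operatorname{dist}(\cdot,Z_n)\}$ and $d_0=1$.

Suppose $Z_{n-1}$ and $f_{n-1}$ are given. Divide each component of $\mathbb R\setminus Z_{n-1}$ into nonoverlapping compact intervals, called *$n$-cells*, whose endpoints do not accumulate inside the component. Make the cells so short that each cell $Q$ satisfies
$$
|Q|\le\varepsilon_n,\qquad
\operatorname{osc}(f_{n-1},Q)+\int_Q\varphi_n\le2^{-n}\min_Qd_{n-1}. \tag{1}
$$
To achieve (1), start from any such division and split each of its intervals into finitely many short pieces. This works because $d_{n-1}$ has a positive minimum on each of those intervals.

Put $f_n=f_{n-1}$ on $Z_{n-1}$ and at the endpoints of all $n$-cells. At the midpoint $c$ of a cell $Q=[a,b]$, put
$$
f_n(c)=\max\{f_{n-1}(a),f_{n-1}(b)\}+\int_Q\varphi_n .
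$$
On each of the two halves $H=[p,q]$ of $Q$, interpolate by
$$
f_n(y)=f_n(p)\pm\Bigl(\int_p^y\varphi_n+t_H\,\sigma_H(y)\Bigr),
\qquad
t_H=|f_n(q)-f_n(p)|-\int_H\varphi_n>0, \tag{2}
$$
with the sign $+$ on the left half and $-$ on the right half. Let
$$
Z_n=Z_{n-1}\cup\bigcup_HC_H,
$$
where $H$ runs over all halves of $n$-cells. This set is closed, because the cells are locally finite in $\mathbb R\setminus Z_{n-1}$.

On $Q$, the values of $f_n$ lie between $\min\{f_{n-1}(a),f_{n-1}(b)\}$ and $f_n(c)$. So (1) gives $|f_n-f_{n-1}|\le2^{-n}d_{n-1}$ everywhere. The function $f_n$ is continuous off $Z_{n-1}$ by construction, and this bound makes it continuous at the points of $Z_{n-1}$ too. The same bound shows that $f_n$ converges uniformly to a continuous function $f$, and that
$$
|f-f_n|\le d_n\qquad\text{for all } n. \tag{3}
$$

### 4.3. Verification that $l_f^\infty=E$

*Case 1: $x\in Z_n\setminus Z_{n-1}$ for some $n$.* Then $x\in C_H$ for some half $H$ of an $n$-cell, and $x$ is interior to $H$. By (2) and (3),
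$$
f(y)=\text{const}\pm t_H\,\sigma_H(y)+O(|y-x|).
$$
By (O1) and Lemma 3, $x\in l_f^\infty\iff x\in E$.

*Case 2: $x$ lies in no $Z_n$.* Put $r_n=d_n(x)$. An $n$-cell containing $x$ meets $Z_n$, so $0<r_n\le\varepsilon_n$. In particular, $r_n$ decreases to $0$.

The interval $U_n=(x-r_n,x+r_n)$ misses $Z_n$, so it contains no whole half of an $n$-cell. It therefore contains at most one endpoint of such a half. At all other points of $U_n$, formula (2) gives $|f_n'|=\varphi_n\le\varphi_n(x)+1$. By (3), $|f-f_n|\le 2r_n$ on $I(x,r_n)$. Hence
$$
\omega_f(x,r_n)\le2r_n\bigl(\varphi_n(x)+1\bigr)+4r_n .
$$
If $x\notin E$, then $(\varphi_n(x))$ has a bounded subsequence, and so $x\notin l_f^\infty$.

Now suppose $x\in E$. Given $0<r<r_1$, choose $n$ with $r_{n+1}\le r<r_n$, and put
$$
s_n=\min\{\varphi_n(x),\varphi_{n+1}(x)\}-1 .
$$
Both $\varphi_n$ and $\varphi_{n+1}$ are at least $s_n$ on $U_n$. Since $U_n$ contains at most one endpoint of a half of an $n$-cell, one of the intervals $[x-r,x]$ and $[x,x+r]$ lies in a single such half. Call this interval $J$.

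The inequality
$$
|f_{n+1}(z)-f_{n+1}(y)|\ge s_n(z-y)
$$
holds for two kinds of subintervals $[y,z]\subset J$:

1. those contained in one half of an $(n+1)$-cell, by (2) for $f_{n+1}$;
2. those for which $y$ and $z$ are endpoints of $(n+1)$-cells, by (2) for $f_n$, because $f_{n+1}=f_n$ at $y$ and $z$.

The interval $J$ is compact and misses $Z_n$, so finitely many $(n+1)$-cells cover it. The cells contained in $J$, if there are any, together form one interval of the second kind. The rest of $J$ is covered by at most two cells, hence by at most four intervals of the first kind. One of these at most five intervals has length at least $r/5$. Therefore $\operatorname{osc}(f_{n+1},J)\ge s_nr/5$.

By (3), $|f-f_{n+1}|\le r_{n+1}+r\le2r$ on $J$. It follows that
$$
\frac{\omega_f(x,r)}r\ge\frac{s_n}5-4 .
$$
As $r\searrow0$ we have $n\to\infty$, and $s_n\to\infty$ because $x\in E$. Thus $x\in l_f^\infty$, which completes the proof of Theorem B. ∎
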